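\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fftp}{falsification by fellow traveler property}

\begin{document}

\title[Regular geodesics and geodesic automatic structure]
{Regular geodesics and geodesic automatic structure for multiple HNN extensions of $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which multiple HNN extensions of $\Z^2$ along infinite cyclic
subgroups have a regular geodesic language for some finite generating set. The
criterion is a Euclidean structure with rational angles, and it also yields a
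geodesic automatic structure and the \fftp. The examples of Wise and of Brady
and Bridson fail it.
\end{abstract}

\maketitle

\section{Introduction}

Two groups have long been test cases for automatic group theory: the non-Hopfian
CAT(0) group $G_W$ of Wise \cite{Wise}, and the group $G_{1,1}$ of Brady and
Bridson \cite{BB}, which is not CAT(0) \cite{Gersten}. Elder \cite{Elder} fixed
a generating set for each, and used his theory of patterns to show that the set
of all geodesics is not regular and that there is no geodesic automatic
structure. He noted that a regular language containing only some of the
geodesics was not ruled out. Neither were other generating sets, and these
matter: even for a virtually abelian group the existence of such a language
depends on the generating set \cite{NS,NS2}.

We settle both points, for every group of the form
\begin{equation}\label{pres}
G=\langle \Z^2,s_1,\ldots,s_r \mid s_i^{-1}u_is_i=v_i\ (1\le i\le r)\rangle,
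\qquad u_i,v_i\in\Z^2\setminus\{0\}.
\end{equation}

\begin{thm}\label{main}
For $G$ as in \eqref{pres} the following are equivalent.
\begin{enumerate}
\item[(a)] For some finite generating set, some regular set of geodesic words
surjects to $G$.
\item[(b)] For some finite generating set, the set of all geodesic words is
regular.
\item[(c)] Some finite generating set has the \fftp.
\item[(d)] Some finite generating set has a geodesic automatic structure.
\item[(e)] There is an inner product on $\R^2$ for which $u_i$ and $v_i$ have
equal length for each $i$, and all angles between the vectors
$u_1,v_1,\ldots,u_r,v_r$ are rational multiples of $\pi$.
\end{enumerate}
When they hold, one generating set serves for all of {\rm(a)--(d)}.
\end{thm}

\begin{cor}\label{examples}
For every finite generating set of $G_{1,1}$ or $G_W$, no regular set of
geodesic words surjects to the group.
\end{cor}

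In Sections \ref{sec:barriers}--\ref{sec:moves} we show that under (a) the
rescaled patterns have finitely many slopes, and obtain the inner product as a
Fourier coefficient (Theorem \ref{necessary}). For the converse we describe the
patterns of a polygonal metric (Theorem \ref{patterns}), find a Cayley graph
whose geodesics follow that metric (Proposition \ref{cayley}), and build the
automatic structure (Section \ref{sec:auto}). Finally we obtain an obstruction
to almost convexity for all generating sets (Theorem \ref{ac}).

Patterns and moves are Elder's ideas. Equality of lengths in (e), without the
angles, is the known criterion for $G$ to be CAT(0); see
\cite[II.11.18]{BH} and \cite{WY}. Our normal form is modelled on the normal
cube paths of Niblo and Reeves \cite{NR}. We also use the majority argument of
Baker and Pixley \cite{BP} and an exchange argument from discrete convex
analysis \cite{Murota}. Non-automaticity results, such as those announced by
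Bridson and Reeves for certain free-by-cyclic groups, bear only on (d). We say
nothing about automatic structures containing non-geodesic words, or about base
groups of higher rank.

\section{Preliminaries: Geodesic languages}

Generating sets are finite and inverse closed, and every generator has length
one. We write $|g|$ for word length and $d$ for the word metric. See
\cite{Epstein} for regular languages and for synchronous and asynchronous fellow
traveling. Two geodesics with a common start, at Hausdorff distance at most $K$,
synchronously $2K$-fellow travel.

\begin{defn}[Geodesic language]
A {\em geodesic language} for $(G,X)$ is a set of geodesic words that surjects
to $G$. It is a {\em geodesic automatic structure} if it is regular and its
words with equal or adjacent endpoints uniformly fellow travel.
\end{defn}

\begin{defn}[Falsification by fellow traveler property]
$(G,X)$ has this property if every non-geodesic word uniformly fellow travels a
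shorter word for the same element.
\end{defn}

This property makes the set of all geodesics regular \cite{NS}, although for a
fixed generating set the converse fails \cite{Elder2}. So (c) implies (b), and
each of (b) and (d) implies (a).

\section{Preliminaries: HNN extensions}

Let $A=\Z^2\subset V=\R^2$; we write $A$ additively when computing in $V$. A
{\em stable letter} is one of the $s_i^{\pm1}$. Put $e_{s_i}=u_i$,
$e_{s_i^{-1}}=v_i$ and $\bar e_s=e_{s^{-1}}$, so that $e_ss=s\bar e_s$ for every
stable letter $s$. Let $E$ be the set of the vectors $e_s$.

\begin{eg}
$G_{1,1}=\langle a,b,s,t\mid ab=ba,\ s^{-1}as=ab,\ t^{-1}at=ab^{-1}\rangle$
fails (e), since by the parallelogram law $a$, $a+b$ and $a-b$ cannot have equal
lengths.
\end{eg}

\begin{eg}
Let $H_p=\langle a,b,s,t\mid ab=ba,\ s^{-1}as=t^{-1}bt=(ab)^p\rangle$ with
$p\ge1$, so $G_W=H_2$. The lengths determine the inner product up to scale, and
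the angle $\theta$ between $a$ and $a+b$ has $2\cos\theta=1/p$. If
$\theta\in\pi\mathbb Q$ then $2\cos\theta$ is an algebraic integer. So (e) holds
exactly when $p=1$.
\end{eg}

Thus Corollary \ref{examples} follows from Theorem \ref{main}.

\begin{defn}[Planes and strips]
Each coset $gA$ lies in a {\em plane} $g\cdot V$, where $g=g\cdot0$ and
$gp\cdot v=g\cdot(p+v)$ for $p\in A$. Let $Y$ be the disjoint union of the
planes. The {\em strip} $(g,s)$ consists of {\em rungs} joining $g\cdot xe_s$ to
$gs\cdot x\bar e_s$ for $x\in\R$. The pair $(ge_s,s)$ names the same strip, and
$(gs,s^{-1})$ names its reverse.
\end{defn}

The planes and strips are the vertices and edges of the Bass--Serre tree $T$. A
path that crosses a strip and next crosses the same strip back makes a
{\em pinch}. A path without pinches is {\em reduced}.

Fix any generating set $X$. Writing each generator as a product of stable
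letters and elements of $A$, we find a constant $c$ with the following property.
\begin{equation}\label{sep}
\text{If $(g,s)$ separates adjacent elements $h,h'$, then }
d(h,g\langle e_s\rangle)\le c.
\end{equation}

\begin{defn}[Stable length]
For $p\in A$ let $\|p\|=\lim_n|p^n|/n=\inf_n|p^n|/n$.
\end{defn}

This extends to a seminorm on $V$ with $\|e_s\|=\|\bar e_s\|$. If $p_N\in A$ and
$p_N/N\to v$ then $|p_N|/N\to\|v\|$, as one sees by approximating $v$ by
rational vectors.

\begin{lem}\label{norm}
If $\|e\|>0$ for all $e\in E$ then stable length is a norm.
\end{lem}

\begin{proof}
The strips at the base plane divide $G\setminus A$ into branches. Take a
geodesic from $1$ to $p\in A$. By \eqref{sep}, a maximal subpath in one branch
begins and ends within $c$ of two elements $q,qe^n$ of $A$, with $e\in E$. Here
$|n|\,\|e\|$ is at most the length of the subpath plus $2c$. Replace each such
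subpath by the segment from $q$ to $qe^n$. The remaining gaps are bounded, so
the Euclidean length of $p$ is $O(|p|)$. Apply this to the powers of $p$.
\end{proof}

\section{Geodesics and barriers}\label{sec:barriers}

Fix a stable letter $s$ and let $e=e_s$.

\begin{defn}[Pattern]
The {\em pattern} of $g\in G$ is the function $f_g(n)=d(g,e^n)$ on $\Z$. We
write $\phi=f_1$.
\end{defn}

The sequences of \cite{Elder} are the successive differences of such functions.

The strip $(1,s)$ divides $G$ into sides $G^-\supset A$ and $G^+\supset sA$. An
element of $A\setminus\langle e\rangle$ moves $G^+$ into $G^-$, and an element
of $s(A\setminus\langle\bar e_s\rangle)s^{-1}$ moves $G^-$ into $G^+$. Fix one
of each and call them {\em mirrors}. A mirror $z$ commutes with $e$, so
$|f_{zg}-f_g|\le|z|$.

The next lemma is our only use of the automaton.

\begin{lem}[Barrier Lemma]\label{barrier}
Suppose $(G,X)$ has a regular geodesic language. Then there are an integer
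$C\geq 0$ and a finite set $\mathcal B$ of functions $\beta:\Z\to\Z$, satisfying
$|\beta(k)-\beta(k')|\le\phi(k-k')$, with the following property. For all
$g,h\in G$ there are $n\in\Z$ and $\beta\in\mathcal B$ such that
\begin{equation}\label{sandwich}
f_h(n)-f_h(n+k)-C\le\beta(k)\le f_g(n+k)-f_g(n)+C\quad\text{for all }k\in\Z.
\end{equation}
\end{lem}

\begin{proof}
By using mirrors we may assume $g\in G^-$ and $h\in G^+$. Join $g$ to $h$ by a
word of the language. By \eqref{sep} this path has a vertex $e^ny$ with
$|y|\le c$. Color the pair $(g,h)$ by $y$ and by the state of the automaton at
that vertex. For each of the finitely many colors let $\beta(k)$ be the minimum
of $f_g(n+k)-f_g(n)$ over the pairs of that color. The Lipschitz condition
follows from the triangle inequality, and the upper bound is immediate.

Let $(g',h')$, with its integer $n'$, have the same color as $(g,h)$. The first
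part of its word, followed by the second part of the word for $(g,h)$, is
accepted. It therefore labels a geodesic from $e^{-n'}g'$ through $y$ to
$e^{-n}h$. Comparing this with a route through $e^k$ gives
\[f_{g'}(n')+f_h(n)-2c\le f_{g'}(n'+k)+f_h(n+k).\]
Minimizing over $(g',h')$ gives the lower bound.
\end{proof}

\section{Distorted lines}

\begin{lem}\label{record}
Suppose $\|e\|=0$, and let $D,R$ be positive integers. There is $N>R$ with
$\ell=\phi(N)>2D$ such that whenever $n+n'\ge N-R$,
\[\max\{\phi(n),\phi(n')\}\ge\ell\quad\text{or}\quad\phi(n)+\phi(n')\ge\ell+D.\]
In particular $\phi(n)\ge\ell$ for all $n\ge N-R$.
\end{lem}

\begin{proof}
Enlarge $R$ so that $\phi(n)\le2D$ implies $|n|\le R$, and put $\kappa=3R+1$.
All large $N$ satisfy $N\ge\kappa(\phi(N)-D)>0$. Among the $N$ that satisfy
this, choose one with $\ell=\phi(N)$ least. Then $N>R$, so $\ell>2D$.

Write $x^+=\max\{x,0\}$. By minimality, $\phi(n)<\ell$ implies
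$|n|\le\kappa(\phi(n)-D)^++R$. So if $\phi(n),\phi(n')<\ell$ and $n+n'\ge N-R$,
then since $\kappa>3R$ we have
\[(\phi(n)-D)^++(\phi(n')-D)^+\ge\ell-D.\]
Each term is less than $\ell-D$, so both are positive, and the result follows.
\end{proof}

\begin{prop}\label{undistorted}
If $(G,X)$ has a regular geodesic language then stable length is a norm.
\end{prop}

\begin{proof}
By Lemma \ref{norm} it suffices to rule out $\|e\|=0$. Let
$J=|\mathcal B|+1$. Put $\epsilon_0=0$ and, for $1\le j\le J$,
\[\epsilon_j=2\epsilon_{j-1}+2C,\qquad C_1=2\epsilon_J+3C+2,\qquad
t_j=10^{J+1-j}C_1.\]
Apply Lemma \ref{record} with $D=3t_1$ and
$R=1+J\max\{|n|:\phi(n)\le D\}$. Starting from $M_0=N$ we find integers $M_j$
and functions $\beta_j\in\mathcal B$ with
\begin{equation}\label{steps}
\phi(M_j-M_{j-1})\le3t_j,\qquad\phi(M_j)\le\ell+\epsilon_j,\qquad
|\ell-\beta_j(M_j)-2t_j|\le C_1.
\end{equation}
The first inequality keeps $M_j\ge N-R$.

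Write $M=M_{j-1}$, $\epsilon=\epsilon_{j-1}$, $t=t_j$ and $u=t+\epsilon+C+1$. On
a geodesic from $1$ to $e^M$, let $g$ be at distance $t$ from the start and $h$
at distance $u$ from the end. Take $n$ and $\beta_j$ from the Barrier Lemma, and
put $x=f_g(n)$, $y=f_h(n)$. With $k=-n$, \eqref{sandwich} gives
\[x+y\le t+(\ell+\epsilon-u)+2C=\ell+C-1.\]
Hence $\phi(n)+\phi(M-n)\le x+t+y+u<\ell+D$, so one of $\phi(n)$, $\phi(M-n)$ is
at least $\ell$. If $\phi(n)\ge\ell$ then $x\ge\ell-t$ and $y\ge u-\epsilon$,
so $x+y\ge\ell+C+1$, which is false.

So $M_j=M-n$ has $\phi(M_j)\ge\ell$. This gives $x\ge t-\epsilon$ and
$y\ge\ell-u$. Combined with the bound on $x+y$, these yield
$\phi(n)\le x+t\le3t$ and $\phi(M_j)\le y+u\le\ell+\epsilon_j$. Finally
\eqref{sandwich} with $k=M_j$ gives
\[\ell-2u-C\le\beta_j(M_j)\le\ell-2t+2\epsilon+C,\]
and \eqref{steps} holds.

Now $|\beta_j(M_J)-\beta_j(M_j)|\le3\sum_{i>j}t_i<t_j/3$. Thus
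$t_j<\ell-\beta_j(M_J)<3t_j$ for every $j$. These ranges are disjoint, so
$\mathcal B$ has at least $J$ elements, a contradiction.
\end{proof}

\section{Moves}\label{sec:moves}

In this section $(G,X)$ has a regular geodesic language. We rescale the metric
and follow patterns from one plane to the next.

\begin{defn}[Move]
The {\em move} $M_s$ sends a function $F$ on $V$ to
\[(M_sF)(v)=\min_{x\in\R}\{F(xe_s)+\|v-x\bar e_s\|\}.\]
Let $\mathcal P$ be the set of functions obtained from $\|\cdot\|$ by finitely
many moves and translations of $V$.
\end{defn}

By induction each $F\in\mathcal P$ is convex, is $1$-Lipschitz for $\|\cdot\|$
and differs from $\|\cdot\|$ by a bounded function. Also $v\mapsto F(-v)$ lies
in $\mathcal P$.

\begin{lem}\label{realize}
For each $F\in\mathcal P$ there are $g_N\in G$ such that $d(g_N,p_N)/N\to F(v)$
whenever $p_N\in A$ and $p_N/N\to v$.
\end{lem}

\begin{proof}
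For $\|\cdot\|$ take $g_N=1$. To translate, multiply $g_N$ on the left by
suitable elements of $A$. For the move $M_s$, use the mirror in $A$ to arrange
$g_N\in G^-$. By \eqref{sep},
\[d(s^{-1}g_N,p_N)=\min_{n\in\Z}\{d(g_N,e_s^n)+|p_N-n\bar e_s|\}+O(1).\]
The minimizing $n$ is $O(N)$ because $\|e_s\|>0$. So the elements $s^{-1}g_N$
serve for $M_sF$.
\end{proof}

For $e\in E$ let $\Sigma_e$ be the set of all derivatives, where they exist, of
the functions $x\mapsto F(xe)$ with $F\in\mathcal P$. Since
$(M_sF)(x\bar e_s)=F(xe_s)$, we have $\Sigma_{e_s}=\Sigma_{\bar e_s}$.

\begin{lem}\label{finite}
Each $\Sigma_e$ is finite.
\end{lem}

\begin{proof}
By Arzel\`a--Ascoli, fix an infinite set of integers $N$ along which
$\beta(\lfloor Nk\rfloor)/N$ converges to a function $\beta_\infty(k)$ on $\R$,
for every $\beta\in\mathcal B$.

Let $\xi\in\Sigma_e$. After a translation, $\xi=f'(0)$ where $f(x)=F(xe)$ and
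$F\in\mathcal P$. Take $g_N$ and $h_N$ from Lemma \ref{realize} for $F(v)$ and
$F(-v)$, and apply the Barrier Lemma to them. The case $k=-n$ of
\eqref{sandwich} shows that $n=O(N)$. Along a subsequence $\beta$ is constant
and $n/N$ tends to some $x$. With $\tilde f(y)=f(-y)$ we obtain
\[\tilde f(x)-\tilde f(x+k)\le\beta_\infty(k)\le f(x+k)-f(x)
\quad\text{for all }k\in\R.\]
If $x=0$, both bounds are $\xi k+o(k)$. Suppose $x\ne0$. The inequalities show
that $x$ minimizes the even convex function $f+\tilde f$, which is therefore
constant between $-x$ and $x$. So $f$ is affine there with slope $\xi$, and both
bounds equal $\xi k$ for small $k$ of sign opposite to $x$. In either case $\xi$
is a one-sided derivative of $\beta_\infty$ at $0$. Hence
$|\Sigma_e|\le2|\mathcal B|$.
\end{proof}

\begin{thm}\label{necessary}
Condition {\rm(a)} implies condition {\rm(e)}.
\end{thm}

\begin{proof}
If all vectors of $E$ are parallel then $\|u_i\|=\|v_i\|$ gives $u_i=\pm v_i$,
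and any inner product will do. So assume that $E$ spans $V$.

Let $\Lambda\subset V^*$ be the set of differentials of members of $\mathcal P$,
at points where they exist. For $\lambda\in\Lambda$ we have
$\lambda(e)\in\Sigma_e$, so $\Lambda$ is finite. Each $F\in\mathcal P$ is
therefore a maximum of finitely many affine functions. In particular the dual
unit ball $P\subset V^*$ is a polygon, and its vertices lie in $\Lambda$. Every
differential of $M_sF$ occurs at some point off $\R\bar e_s$, and so is a
subgradient of the norm at a non-zero vector. Thus
$\Lambda=-\Lambda\subset\partial P$.

Let $e=e_s$ and $\xi\in\Sigma_e$ with $|\xi|<\|e\|$. We claim that both points
$\lambda\in\partial P$ with $\lambda(e)=\xi$ lie in $\Lambda$. Some
$f(x)=F(xe)$ has slope $\xi$ on an open interval $I$. Choose $z\ne0$ with
$\lambda(z)=\|z\|$; it is not parallel to $e$. For $x\in I$, $t>0$ and any $x'$,
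\[f(x')+\|xe+tz-x'e\|\ge f(x)+\xi(x'-x)+\lambda(xe+tz-x'e)=f(x)+t\|z\|,\]
with equality at $x'=x$. So $M_{s^{-1}}M_sF$ has differential $\lambda$ at
$xe+tz$, proving the claim.

List $\Lambda$ in cyclic order as $\lambda_k$, $k\in\Z/2m$, so that
$\lambda_{k+m}=-\lambda_k$. By the claim, the cyclic sequence $\lambda_k(e)$ has
a run of values $\|e\|$, descends once through the intermediate values of
$\Sigma_e$, has an equally long run of values $-\|e\|$, and ascends again. Let
$k_e\in\frac12\Z$ be the middle of the first run. Then
$\lambda_k(e)=H_e(k-k_e)$, where $H_e$ is an even function determined by $m$ and
$\Sigma_e$. Define a real linear map $\Psi:V\to\mathbb C$ by
\[\Psi(v)=\sum_k\lambda_k(v)\exp(i\pi k/m).\]
For $v\ne0$ the indices with $\lambda_k(v)>0$ form a non-empty run of length at
most $m$. Their terms lie in an open half-plane and sum to $\Psi(v)/2$, so
$\Psi$ is injective. Moreover
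\[\Psi(e)=\exp(i\pi k_e/m)\sum_jH_e(j)\cos(\pi j/m),\]
where $j=k-k_e$ runs over a period. The real factor is the same for $e_s$ and
$\bar e_s$. So the inner product pulled back by $\Psi$ satisfies (e).
\end{proof}

\section{Characterizing patterns}\label{sec:patterns}

We turn to the converse. From here through Theorem \ref{auto} we assume that (e)
holds and that $E$ spans $V$. We now construct objects $\lambda_k$, $P$,
$\Sigma_e$ and $\|\cdot\|$, and reuse the notation for them.

Choose $m\ge2$ and Euclidean coordinates in which each $e\in E$ has argument
$k_e\pi/m$ with $k_e\in\Z/2m$. Consider families of linear forms $\lambda_k$,
$k\in\Z/2m$, with these properties:
\begin{itemize}
\item $\lambda_{k+m}=-\lambda_k$; the numbers
$\sigma^e_j=\lambda_{k_e+j}(e)$ satisfy $\sigma_j^e=\lambda_{k_e-1-j}(e)$ and
$\sigma_j^{e_s}=\sigma_j^{\bar e_s}$;
\item the $\lambda_k$ are, in cyclic order, the vertices of a convex $2m$-gon
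$P$, and $\sigma^e_0>\cdots>\sigma^e_{m-1}$.
\end{itemize}
The inner products with the unit vectors of argument $(k+\frac12)\pi/m$ form
such a family. In a basis of $A$ the first conditions are rational linear
equations, and the second are open. So we can fix a family that is rational on
$A$. Put
\[\|v\|=\max_k\lambda_k(v),\qquad\Sigma_e=\{\sigma^e_0,\ldots,\sigma^e_{m-1}\},
\qquad\omega_k=\tfrac14(\lambda_k-\lambda_{k-1}).\]
The cone $Q_k=\{v:\lambda_k(v)=\|v\|\}$ is the positive quadrant for the
coordinates $(\omega_k,-\omega_{k+1})$. The vector $e$ spans the common side of
$Q_{k_e-1}$ and $Q_{k_e}$. We have $\sigma^e_{m-1-j}=-\sigma^e_j$, every vertex
$\lambda$ has $\lambda(e)\in\Sigma_e$, and
\begin{equation}\label{chord}
\text{for $\xi\in\Sigma_e$, both ends of the chord }
\{\mu\in P:\mu(e)=\xi\}\text{ are vertices.}
\end{equation}

A path in $Y$ consists of finitely many segments in planes, measured by
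$\|\cdot\|$, and rungs, each of length $1$. Call the resulting metric $d_Y$; the
inclusion of $G$ is a quasi-isometry. Since $\|e_s\|=\|\bar e_s\|$, removing a
pinch saves at least $2$, so geodesics are reduced.

Let the path in $T$ from $y$ to $y'$ have planes $g_i\cdot V$, $0\le i\le n$,
where $g_{i+1}=g_ip_it_{i+1}$ with $p_i\in A$ and $t_{i+1}$ a stable letter.
Write $e_i=e_{t_i}$, $\bar e_i=\bar e_{t_i}$, $y=g_0\cdot\ba_0$ and
$y'=g_n\cdot\bb_n$. A reduced path with {\em crossing coordinates} $x\in\R^n$
enters plane $i$ at $\ba_i=x_i\bar e_i$ and leaves it at
$\bb_i=p_i+x_{i+1}e_{i+1}$. Thus
\[d_Y(y,y')=n+\min_x\sum_{i=0}^n\|\bb_i-\ba_i\|.\]

\begin{defn}[Certificate]
A {\em certificate} is a point $\mu\in P^{n+1}$ with
$\mu_{i-1}(e_i)=\mu_i(\bar e_i)$ for $1\le i\le n$. We call this common value
$\xi_i$.
\end{defn}

For a certificate, $\sum\mu_i(\bb_i-\ba_i)$ does not depend on $x$. By linear
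programming duality its maximum is $d_Y(y,y')-n$. The maximum is attained at an
{\em extreme} certificate, that is, at a vertex of the polytope of certificates.
If $\mu$ is optimal, then $x$ is optimal exactly when
\begin{equation}\label{slack}
\mu_i(\bb_i-\ba_i)=\|\bb_i-\ba_i\|\quad\text{for all }i.
\end{equation}

\begin{lem}\label{extreme}
An extreme certificate has $\xi_i\in\Sigma_{e_i}$ for all $i$. If $\mu_i$ is not
a vertex of $P$, then $0<i<n$, the vectors $\bar e_i$ and $e_{i+1}$ are not
parallel, and $\mu_i$ is interior to $P$.
\end{lem}

\begin{proof}
Suppose $\xi_j,\ldots,\xi_l$ is a maximal run of values outside their sets
$\Sigma_{e_i}$. None of $\mu_{j-1},\ldots,\mu_l$ is a vertex. For $j\le i<l$ we
can move $\mu_i$ both ways inside $P$ in a direction that changes both its
values, since the only sides of $P$ on which $\mu(e)$ is constant have
$\mu(e)=\pm\sigma_0^e$. In the same way we can move $\mu_0$ if $j=1$. If $j>1$
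then by \eqref{chord} we can move $\mu_{j-1}$ both ways along the chord given by
$\xi_{j-1}$. This changes $\xi_j$, which would otherwise be the value at a
vertex. The same applies to $\mu_l$. Scaling these directions to match, we move
$\mu$ both ways through certificates, a contradiction.

If $i\in\{0,n\}$, or if $\bar e_i$ and $e_{i+1}$ are parallel, then $\mu_i$ is
free to move along a chord (or in all of $P$, if $n=0$). So it is a vertex.
Otherwise $\mu_i$ lies on two transverse chords, and is either an end of one or
interior to both.
\end{proof}

So only finitely many forms, all rational, occur in extreme certificates.
Multiply $P$ by a positive integer so that these forms, the $\lambda_k$ and the
$\omega_k$ are integral on $A$, and also at every point where two non-parallel
lines $p+\R e$ and $p'+\R e'$ meet ($p,p'\in A$, $e,e'\in E$). Duality and Lemma
\ref{extreme} now give the following.

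\begin{thm}[Patterns Theorem]\label{patterns}
On each plane $g\cdot V$, the function $d_Y(y,\cdot)$ is a maximum of functions
$\lambda_k+c_k$, where $c_k\in\Z$ if $y\in G$. On a line in direction $e\in E$
it is convex, with slopes in $\Sigma_e\subset\Z$. \qed
\end{thm}

\begin{defn}[Rough geodesic]
A sequence $y_0,\ldots,y_N$ in $Y$ is a {\em $C$-rough geodesic} if
$d_Y(y_i,y_{i+1})\le C$ and $d_Y(y_i,y_j)+d_Y(y_j,y_k)\le d_Y(y_i,y_k)+C$ for
$i\le j\le k$.
\end{defn}

\begin{lem}\label{rough}
A $C$-rough geodesic is within Hausdorff distance $K(C)$ of a geodesic with the
same ends.
\end{lem}

\begin{proof}
Here ``near'' means within a distance depending only on $C$.

{\em Step 1: crossing points.} The first term beyond strip $i$ is near a point
$q_i$ of the entry line of plane $i$. On this line
$d_Y(y_0,\cdot)+d_Y(\cdot,y_N)$ is convex with integer slopes, and its value at
$q_i$ is near its minimum. So some minimizer $q_i'$ is near $q_i$. For $j>i$
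repeat the argument on line $j$, with $q_i'$ in place of $y_0$. This gives an
optimal $x$ that crosses near both $q_i$ and $q_j$.

The coordinatewise median of three points of $\R^2$ lies in their convex hull.
Each condition in \eqref{slack} is convex and involves at most two coordinates,
so the median of three optimal vectors is optimal. Suppose that any $l-1\ge2$ of
the interval conditions ``$x$ crosses near $q_i$'' can be met by an optimal $x$.
Given $l$ of them, omit the first, second and third in turn and take the median
of the three solutions. It meets all $l$. By induction one optimal $x$ meets
them all.

Cutting at the terms chosen above, we are reduced to a rough geodesic with both
ends in one plane.

{\em Step 2: excursions.} If a term $y$ is outside this plane, there are $q,q'$
in the plane such that a path from $q$ through $y$ to $q'$ has length near
$d_Y(q,q')$. In the plane of any pinch, this path joins two points of a line,
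say $0$ and $xe$, with bounded excess length. Using $\pm\lambda_{k_e}$ and
$\pm\lambda_{k_e-1}$ we have
\[\|v\|+\|xe-v\|\ge\|xe\|+4|\omega_{k_e}(v)|,\]
so this part stays near the segment from $0$ to $xe$. Removing the pinch thus
moves the path a bounded distance and saves at least $2$. After boundedly many
removals the path lies in the original plane. So $y$ is near that plane, and we
may assume that all terms lie in it.

{\em Step 3: one plane.} Let $y_N-y_0\in Q_k$. For $i\le j$ the number
$\|y_j-y_i\|-\lambda_k(y_j-y_i)$ is bounded. So the coordinates $\omega_k$ and
$-\omega_{k+1}$ never fall by more than a bounded amount along the sequence.
Replace each by its running maximum, capped at its final value. The new points
are near the old ones, and joining them in order gives a geodesic.
\end{proof}

\section{Choosing a generating set}

Let $G$ act freely on a connected graph $\Gamma$ with finite quotient, and place
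the vertices of $\Gamma$ equivariantly in $Y$.

\begin{defn}[Adapted]
$\Gamma$ is {\em adapted} if
\begin{enumerate}
\item[(i)] its geodesics are uniformly rough geodesics of $Y$, and
\item[(ii)] for every $C$ there is $K$ such that any two vertices within $C$ of
the ends of a $C$-rough geodesic are joined by a geodesic of $\Gamma$ within
Hausdorff distance $K$ of it.
\end{enumerate}
\end{defn}

Rounding the crossing coordinates of a geodesic to integers can lose a constant
at every strip. To avoid this we first count walls, as in a Coxeter complex.

\begin{lem}\label{walls}
There is an adapted graph $\Gamma$ with $|d_\Gamma-d_Y|$ bounded, whose edges
each cross at most one strip and whose geodesics are reduced.
\end{lem}

\begin{proof}
The function $\rho(t)=\lfloor t\rfloor+\lceil t\rceil$ is odd and
non-decreasing. Define
\[W(v,v')=\sum_{l=1}^m|\rho(\omega_l(v'))-\rho(\omega_l(v))|,\qquad
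\hat\lambda_k(v)=\sum_{l=k-m+1}^k\rho(\omega_l(v)).\]
Then $|\hat\lambda_k-\lambda_k|\le m$. Both $W$ and $\hat\lambda_k-\lambda_k$
are invariant under translation by any vector on which all $\omega_l$ are
integral. The forms in the second sum are non-negative on $Q_k$, so
\begin{equation}\label{wall}
W(v,v')\ge\hat\lambda_k(v')-\hat\lambda_k(v),\quad
\text{with equality if }v'-v\in Q_k.
\end{equation}
If $\lambda_k(e)=\xi=\sigma_j^e$ and
$\delta_l=\frac14(\sigma^e_{l-1}-\sigma^e_l)$, the symmetries of the
$\sigma^e_l$ give
\[\hat\lambda_k(xe)=\sum_{j<l<m}\rho(x\delta_l)-\sum_{0<l\le j}\rho(x\delta_l).\]
Call this number $\hat\xi(x)$. It is the same on both sides of a strip. It is
non-decreasing in $\xi$ when $x\ge0$, and non-increasing when $x\le0$.

The relation $W=0$ divides each plane into bounded convex {\em cells}. Join two
cells of a plane by a path of $W$ edges if their closures meet. Join two cells
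by one edge if they contain the ends of a rung. This is $\Gamma$, and we place
each vertex in its own plane. The action is free since $G$ is torsion-free.

By \eqref{wall}, $W$ is additive along geodesics of a plane, so it is the
distance between cells within that plane. It agrees on the two sides of a strip,
so geodesics of $\Gamma$ are reduced. Hence the distance between the cells of
$y$ and $y'$ is $n+\min_x\sum W(\ba_i,\bb_i)$.

Let $\mu$ be an optimal extreme certificate. We claim that for $0<i<n$
\begin{equation}\label{claim}
W(\ba_i,\bb_i)\ge\mu_i(p_i)+\hat\xi_{i+1}(x_{i+1})-\hat\xi_i(x_i),
\end{equation}
with equality if $x$ is optimal for $d_Y$. If $\mu_i$ is a vertex, this follows
from \eqref{wall} and \eqref{slack}. Otherwise the entry and exit lines cross.
All $\omega_l$ are integral at the crossing point, so we may translate it to $0$
and assume $p_i=0$. The chord $\mu(\bar e_i)=\xi_i$ ends at two vertices, whose
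values on $e_{i+1}$ lie on either side of $\xi_{i+1}$. By monotonicity one of
them, say $\lambda_k$, has $\hat\lambda_k(\bb_i)\ge\hat\xi_{i+1}(x_{i+1})$.
Since $\hat\lambda_k(\ba_i)=\hat\xi_i(x_i)$, we get \eqref{claim} from
\eqref{wall}. As $\mu_i$ is interior to $P$, an optimal $x$ has $\ba_i=\bb_i=0$,
and then both sides vanish.

Add these inequalities to \eqref{wall} for the first and last planes:
\[\sum_{i=0}^nW(\ba_i,\bb_i)\ge\sum_{i<n}\mu_i(p_i)+\hat\mu_n(\bb_n)-\hat\mu_0(\ba_0),\]
with equality when $x$ is optimal for $d_Y$. The right side does not depend on
$x$, and is within $2m$ of $d_Y(y,y')-n$. So $|d_\Gamma-d_Y|$ is bounded, which
gives (i). Also the cells met by a geodesic of $Y$ trace a geodesic of $\Gamma$.
With Lemma \ref{rough} this gives (ii) when the two vertices are cells. For
other vertices, take any geodesic between them and replace the part between its
first and last cells.
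\end{proof}

We will make $\Gamma$ into a Cayley graph by identifying its vertex orbits. This
creates shortcuts, so we put them where all geodesics must pass anyway.

Fix stable letters $s,t$ with $e_s,e_t$ not parallel, and a non-zero $b\in A$
parallel to no vector of $E$. For $\varepsilon\in\{1,2\}^n$ the word
\[h=\prod_{i=1}^n(s\,b^{\varepsilon_i}s^{-1}t\,b\,t^{-1})\]
describes a reduced path of length $4n$ in $T$, which we call an {\em arm}. The
{\em mark} of a plane on the arm is the first prefix of $h$ that lies in it.

\begin{lem}\label{pin}
A geodesic of $Y$ that crosses $2m+2$ consecutive strips of an arm passes within
a constant distance, independent of $n$ and $\varepsilon$, of the mark of one of
their planes.
\end{lem}

\begin{proof}
Take the marks as the origins $g_i$, and suppose that $|x_i|$ is large on all
these strips. Take an optimal extreme certificate and define
$j_i\in\{0,\ldots,m-1\}$ by $\sgn(x_i)\xi_i=\sigma^{e_i}_{j_i}$. Two kinds of
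plane alternate.

In the first kind $e_{i+1}=\bar e_i$, so $\xi_{i+1}=\xi_i$, and $p_i$ is
bounded. If $x_i$ and $x_{i+1}$ have the same sign then $j_{i+1}=j_i$. If not,
the direction of $\bb_i-\ba_i$ is close to that of $x_{i+1}e_{i+1}$, and
\eqref{slack} gives $j_{i+1}=0$.

In the second kind the lines cross and $p_i=0$. Since $\ba_i\ne\bb_i$, the form
$\mu_i$ is a vertex $\lambda_k$, and $\bb_i-\ba_i\in Q_k$. The numbers $j_i$ and
$j_{i+1}$ count the cones lying between $Q_k$ and the rays through $\ba_i$ and
$\bb_i$ respectively. Both rays are sides of cones, and the ray through $\bb_i$
lies strictly between those through $\ba_i$ and $\bb_i-\ba_i$. So
$j_{i+1}<j_i$. This happens at least $m$ times, which is impossible.
\end{proof}

\begin{prop}\label{cayley}
Some Cayley graph of $G$ is adapted.
\end{prop}

\begin{proof}
{\em Step 1: the generating set.} Let $o_1,\ldots,o_N$ be vertices in the base
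plane representing the vertex orbits of the graph $\Gamma$ of Lemma \ref{walls}.
For large $n$ choose $N$ words in $\{1,2\}^n$ so that no word of length at least
$\sqrt n$ occurs twice among them and their reverses. Random words will do,
since two given positions agree for $l$ letters with probability at most
$2^{-\lfloor l/2\rfloor}$. Let $h_1,\ldots,h_N$ be the corresponding elements,
and let $U\subset T$ be the union of their arms.

At a turn $sps^{-1}$ of a path in $T$, the number $|\det(p,\bar e_s)|$ is
unchanged by the action of $G$ and by reversal. On an arm these numbers spell
its word $\varepsilon$. So two arms share $O(\sqrt n)$ edges. Also
\begin{equation}\label{small}
U\cap gU\text{ has diameter }O(\sqrt n)\text{ for }g\ne1.
\end{equation}
Indeed, a longer overlap contains a long segment lying in one arm of $U$ and one
arm of $gU$. The labels force $g$ to fix most of this segment. Then $g$ fixes
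two strips with non-parallel lines in one plane, so $g=1$.

Put $y_p=h_po_p$. For each $g\in G$ identify $gy_1,\ldots,gy_N$ to a single
vertex $g$. Apart from repeated edges, the quotient of $\Gamma$ is the Cayley
graph for a finite generating set $S$. A geodesic in it lifts to a sequence
$\alpha_0J_1\alpha_1\cdots J_q\alpha_q$. Here the $\alpha_i$ are geodesics of
$\Gamma$, and $J_i$ is a {\em jump} from some $gy_p$ to $gy_{p'}$ with
$p\ne p'$. Different jumps occur at different elements $g$. Each jump spans a
segment of $gU$ of length at least $4n$.

{\em Step 2: jumps are unavoidable.} By Lemmas \ref{rough}, \ref{walls} and
\ref{pin} there is $\kappa$, independent of $n$, with these properties. We have
$|d_\Gamma-d_Y|\le\kappa$, and adjacent marks are within $\kappa$ of each other.
The vertex $y_p$ is within $\kappa$ of the last $4m+4$ marks of its arm. A
geodesic of $\Gamma$ that crosses a segment of $U$ of length at least $4m+4$
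passes within $\kappa$ of every mark on that segment.

Let the segment of $J_i$ have length $\ell$. Suppose $\alpha_{i-1}$ crosses
exactly its first $l$ edges and $\alpha_i$ exactly its last $l'$ edges. If
$l+l'>\ell$, decrease them until $l+l'=\ell$. Then $\alpha_{i-1}$ has a vertex
within $\kappa$ of the mark at position $l$, and $\alpha_i$ has one within
$\kappa$ of the mark at position $\ell-l'$. Between these vertices the
$S$-geodesic has length at least $l+l'-2\kappa$, while their distance in
$\Gamma$ is at most $\kappa(\ell-l-l')+3\kappa$. Hence
\[\ell-l-l'\ge(4n-5\kappa)/(\kappa+1).\]
For large $n$ this is positive, so no decrease was needed. Thus $J_i$ has a
{\em core} of at least this length that neither neighbor crosses.

In $T$ the cores of $J_i$ and $J_{i+1}$ each meet the image of $\alpha_i$ in one
point. If these points differ, the two cores and the segment between them form a
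reduced path. If they coincide, the cores cancel in $O(\sqrt n)$ edges by
\eqref{small}. Now fix $n$ large. A long middle part of every core then
survives, in order, on the path in $T$ between the ends of the lift. So
{\em every geodesic $\gamma$ of $\Gamma$ joining the ends of the lift passes
within a bounded distance of $J_1,\ldots,J_q$, in this order}.

{\em Step 3: conclusion.} Cut $\gamma$ at these places into pieces $\gamma_i$,
whose ends are a bounded distance from those of $\alpha_i$. Diverting $\gamma$
through any one $\alpha_i$ lengthens it by a bounded amount. Applying this to
all subpaths of an $S$-geodesic gives (i).

For (ii), lift any $S$-geodesic between the given vertices, and choose $\gamma$
close to the given rough geodesic. Since $\Gamma$ is adapted, each $\alpha_i$
can be replaced by a geodesic with the same ends that is close to $\gamma_i$.
The result projects to an $S$-path of the same length as before, which is the
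required geodesic.
\end{proof}

\begin{cor}\label{fftpcor}
$(G,S)$ has the \fftp.
\end{cor}

\begin{proof}
Let $wx$, with $x\in S$, be the shortest non-geodesic prefix of a word. By (i)
and (ii) some geodesic for $wx$ is a bounded Hausdorff distance from $w$, and so
fellow travels it. Substitute this geodesic for $wx$.
\end{proof}

\section{Geodesic automatic structures}\label{sec:auto}

We choose a geodesic of $Y$ from $1$ to each group element, working backwards
one plane at a time.

Consider a plane other than the base plane, with entry line $\R e$. Write
$F=d_Y(1,\cdot)$ on it, $f(x)=F(xe)$ and $\sigma_j=\sigma^e_j$. Then
$F(v)=\min_x\{f(x)+\|v-xe\|\}$. Let $\partial f(x)$ be the closed interval
between the one-sided derivatives at $x$. By the Patterns Theorem the sets
$I_j=\{x:\sigma_j\in\partial f(x)\}$, $0\le j<m$, are consecutive closed
intervals, possibly points, that cover $\R$. Call their ends {\em corners}.

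When $\lambda_k(e)=\sigma_j$ put $R_k=I_je+Q_k$. These regions tile the plane.
They are separated by the entry line and by {\em dividing rays}, which leave the
corners parallel to sides of the cones. If $x\in I_j$ and $v-xe\in Q_k$, then
for all $x'$
\[f(x')+\|v-x'e\|\ge f(x)+\sigma_j(x'-x)+\lambda_k(v-x'e)=f(x)+\|v-xe\|.\]
So $x$ is an optimal entry coordinate for $v$, and $F-\lambda_k$ is constant on
$R_k$.

The form $\nu_k=\lambda_{k+1}-\lambda_{k-1}$ vanishes on the diagonal of the
quadrant $Q_k$. We have $|\nu_k(e)|=w_j$, where $w_j=\sigma_{j-1}-\sigma_{j+1}$
is a positive integer; note that $\sigma_{-1}=\sigma_0$ and
$\sigma_m=\sigma_{m-1}$. For $v\in R_k$ define
\[\pi(v)=\text{the point of $I_j$ nearest to }\nu_k(v)/\nu_k(e).\]
The interval $\{x:v-xe\in Q_k\}$ contains $\nu_k(v)/\nu_k(e)$ and meets $I_j$,
so it contains $\pi(v)$. Hence $\pi(v)$ is optimal for $v$. On a dividing ray
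$\pi$ gives the corner, and $\pi(xe)=x$. So the definitions on different regions
agree.

\begin{defn}[Normal path]
The {\em normal path} to $g\in G$ is the reduced path from $1$ with
$x_i=\pi(\bb_i)$ for all $i\geq1$ that crosses each plane as follows. Write its
displacement $u\in Q_k$ as $u'+u''$, with $u'$ on a side of $Q_k$ and $u''$ on
the diagonal. Travel along $u'$ and then along $u''$.
\end{defn}

Normal paths are geodesics of $Y$, and $u',u''$ are Lipschitz functions of $u$.

\begin{lem}\label{ft}
Normal paths to $S$-adjacent elements are a uniformly bounded Hausdorff distance
apart.
\end{lem}

\begin{proof}
Let $\theta:\R\to\R$ be continuous with slope $w_j$ on $I_j$. For $v,v'\in R_k$,
\begin{equation}\label{contract}
|\theta(\pi(v))-\theta(\pi(v'))|\le|\nu_k(v-v')|.
\end{equation}
So $\theta\circ\pi$ is Lipschitz, with a constant independent of the plane.

Consider an exit line $p+x'e'$, and let $f',\theta'$ be the functions belonging
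to the next plane. Where this line runs through $R_k$, the function $f'$ has
slope $\lambda_k(e')$, so $\theta'$ has slope $|\nu_k(e')|$. Thus
\eqref{contract} gives
\[|\theta(\pi(p+x'e'))-\theta(\pi(p+x''e'))|\le|\theta'(x')-\theta'(x'')|.\]
The separation of two normal paths, measured by the functions $\theta$,
therefore never grows as we go back. Since $w_j\ge1$, paths to nearby points of
one plane have uniformly close crossing coordinates, and so are uniformly close.
Since $\pi(xe)=x$, the paths to $g$ and $gs$ differ by one rung for each stable
letter $s$. Each element of $S$ is a fixed product of stable letters and
elements of $A$, so the lemma follows.
\end{proof}

\begin{lem}\label{regular}
The normal paths are edge paths in a graph $\Delta$ on which $G$ acts freely
with finite quotient. Read as words in the orbits of oriented edges, they form a
regular language.
\end{lem}

\begin{proof}
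We first bound the denominators of the crossing coordinates. For corners this
follows from the Patterns Theorem. We show by backward induction that any other
crossing coordinate $x\in I_j$ has $w_jx\in\Z$.

Let $x=\pi(v)$ with $v\in R_k$. Then $\nu_k(v)=\pm w_jx$, and $v$ is on no
dividing ray. If $v$ is the end of the path, or is a point where the entry and
exit lines cross, then $\nu_k(v)\in\Z$ by our scaling. Otherwise $v=p+x'e'$ and
the exit line stays in $R_k$ near $v$. So $x'$ is not a corner of the next
plane, and $x'\nu_k(e')\in\Z$ by induction. Again $\nu_k(v)\in\Z$.

It follows that the vectors $u',u''$ are non-negative integer multiples of fixed
rational {\em steps}, one on each side and each diagonal of the cones. For
suitable $D$, let $\Delta$ have vertex set $\frac1DA$ in each plane, with the
steps and the rungs between its vertices as edges.

An automaton can check the shape of the path in each plane and that the path ends
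in $G$. It can also detect a pinch, since this needs all steps in the plane to
be parallel to $e$, and then depends only on the position modulo
$\langle e\rangle$. It remains to check that $\pi(xe+u)=x$.

The automaton stores the interval $J=\partial f(x)$, whose ends lie in
$\Sigma_e$, and which steps have been used in the plane. The latter determines
the cones $Q_k$ containing $u$, and the sign of $\tau=\nu_k(u)/\nu_k(e)$ for
each of them. Now $\pi(xe+u)=x$ exactly when, for some such $k$, we have
$\lambda_k(e)\in J$ and one of
\[\tau=0;\qquad\tau>0\text{ and }\lambda_k(e)<\max J;\qquad
\tau<0\text{ and }\lambda_k(e)>\min J.\]
If so, $x$ is optimal. By the rule for subgradients of an infimal convolution,
the interval for the next plane is then
\[\{\mu(e'):\mu\in P,\ \mu(u)=\|u\|,\ \mu(e)\in J\}.\]
In the base plane we omit the condition on $\mu(e)$. This interval is determined
by the stored data and the exit letter.
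\end{proof}

\begin{thm}\label{auto}
$(G,S)$ has a geodesic automatic structure.
\end{thm}

\begin{proof}
Let $L$ be the set of geodesic words that asynchronously $K$-fellow travel the
normal path with the same endpoint. By Proposition \ref{cayley}, each normal
path is uniformly Hausdorff close to an $S$-geodesic with the same ends. Along
the latter $d_Y(1,\cdot)$ never falls by more than a bounded amount. Matching
points by its running maximum shows that the two paths asynchronously fellow
travel. So $L$ surjects to $G$ when $K$ is large.

The set of geodesics is regular by Corollary \ref{fftpcor}. A non-deterministic
automaton can guess the normal path, check it by Lemma \ref{regular}, and store
the $G$-orbit of the current pair of vertices, for which there are finitely many
possibilities. So $L$ is regular. By Lemma \ref{ft}, words of $L$ with equal or
adjacent endpoints are uniformly Hausdorff close. Being geodesics, they
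synchronously fellow travel.
\end{proof}

It remains to treat the case in which all strips are parallel.

\begin{prop}\label{parallel}
Suppose {\rm(e)} holds and all vectors of $E$ are multiples of $a$, where $a,b$
is a basis of $A$. Then $\{a,b,s_1,\ldots,s_r\}^{\pm1}$ has the \fftp\ and a
geodesic automatic structure.
\end{prop}

\begin{proof}
We have $u_i=a^{n_i}$ and $v_i=a^{\pm n_i}$, so geodesics are reduced. Let $G$
act on $\Z$, with $a$ adding $1$, $b$ acting trivially, and $s_i$ multiplying by
the sign just given. Call $\eta(g)=g(0)$ the {\em height} of $g$. It changes
only along $a$-edges.

A reduced path to $g$ that is geodesic in each plane has length
\[\text{constant}+\Phi(y),\qquad\Phi(y)=\sum_{i=0}^n|y_{i+1}-y_i|.\]
Here $y_0=0$, $y_{n+1}=\eta(g)$, and the other $y_i$ are the crossing heights.
Each of these ranges over a residue class whose modulus divides
$M=|n_1\cdots n_r|$. With $\wedge,\vee$ denoting coordinatewise minimum and
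maximum,
\[\Phi(y\wedge z)+\Phi(y\vee z)\le\Phi(y)+\Phi(z),\qquad\Phi(y+M)=\Phi(y).\]
So there is a least optimal vector $y(g)$. Let $y,z$ be optimal for equal or
adjacent elements $g,h$ of one plane. Then $z\wedge(y+M)$ is admissible for $h$
and $(z-M)\vee y$ is admissible for $g$, so both are optimal. By symmetry
\begin{equation}\label{clip}
z\wedge(y+M)\text{ and }z\vee(y-M)\text{ are optimal for }h.
\end{equation}

Suppose $w$ is geodesic and $wx$ is not. If $x$ is a stable letter then it
closes a pinch $x^{-1}a^kx$, which we replace by $a^{\pm k}$. Otherwise two uses
of \eqref{clip} give optimal crossing heights for $wx$ within $M$ of those of
$w$. In each plane we adjust the monotone lattice path of $w$ to the new ends,
moving it a bounded distance. This proves the \fftp.

For each $g$ take the geodesic with crossing heights $y(g)$ that, in each plane,
makes all its $b$-steps at the lower of its two heights. For adjacent $g,h$ in
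one plane, \eqref{clip} shows that $y(g)$ and $y(h)$ differ by at most $M$ in
each entry. If $h=gs$ lies across a new strip, then $y(h)$ agrees with $y(g)$ on
the old strips. Its last crossing height is within $M$ of
$\min\{y_n,\eta(g)\}$. In both cases the paths fellow travel.

By \eqref{clip}, an optimal $y$ fails to be least exactly when there is an
optimal $z\ne y$ with $y-M\le z\le y$. A non-deterministic automaton reading a
geodesic word can guess the numbers $z_i-y_i$. It can also track the difference
of the partial sums of $\Phi(z)$ and $\Phi(y)$. This stays in $[-M,M]$ when $z$
is optimal, and its increments depend only on the guesses and on $y_{i+1}-y_i$
truncated to $[-M,M]$. Taking a complement shows that our language is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of (b), (c) and (d) implies (a), and (a) implies (e) by Theorem
\ref{necessary}. Suppose (e) holds. Then one generating set satisfies (c) and
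(d), and so also (a) and (b). This follows from Corollary \ref{fftpcor} and
Theorem \ref{auto} if $E$ spans $V$, and from Proposition \ref{parallel} if not.
\end{proof}

\section{Almost convexity}

\begin{defn}[Almost convex]
$(G,X)$ is {\em almost convex} if for each $k$ there is $B(k)$ such that any two
points of a ball, at distance at most $k$ from each other, are joined inside the
ball by a path of length at most $B(k)$. It is enough to check $k=2$
\cite{Cannon}.
\end{defn}

The almost convexity theorem of \cite{Elder} assumes a strip equidistant
presentation with geodesic associated subgroups. Lemma \ref{record} shows that
some matching of lengths across strips is necessary.

\begin{thm}\label{ac}
If $G$ as in \eqref{pres} is almost convex for some finite generating set, then
there is a norm on $\R^2$ with $\|u_i\|=\|v_i\|$ for all $i$.
\end{thm}

\begin{proof}
We show that stable length is a norm. By Lemma \ref{norm}, suppose for a
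contradiction that $\|e\|=0$ for some $e=e_s$. Given $g,h$, let $z,z'$ be
mirrors or the identity, with $zg\in G^-$ and $z'h\in G^+$. By \eqref{sep} there
is an integer $c'$ with
\[\bigl|d(zg,z'h)-\min_n\{f_g(n)+f_h(n)\}\bigr|\le c'.\]
Put $K=2c'+1$, $B=B(2K)$, $t=B+K+c+1$ and $D=2t+B+K$. Choose $R$ so that
$\phi(n)\le D$ implies $|n|\le R/2$, and take $N,\ell$ from Lemma \ref{record}.
On a geodesic $\gamma$ from $1$ to $e^N$ let $g=\gamma(t)$, $h_0=\gamma(\ell-t)$
and $h_\pm=\gamma(\ell-t\pm K)$.

If $d(h_0,e^n)<t$ then $\phi(n)<\ell$ and $\phi(N-n)<2t$, contrary to Lemma
\ref{record}. So the ball of radius $B+K$ about $h_0$ lies on one side of the
strip, and one $z'$ serves for all its points.

Now $f_g(0)+f_{h_-}(0)=f_g(N)+f_{h_+}(N)=\ell-K$. Apply almost convexity to
$z'h_\pm$ in the ball of radius $\ell-K+c'$ about $zg$. We get a path of length
at most $B$ from $h_-$ to $h_+$, each vertex $h$ of which has an $n$ with
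$f_g(n)+f_h(n)\le\ell-1$. We may take $n=0$ at the start and $n=N$ at the end.
Each such $n$ has $\phi(n)+\phi(N-n)<\ell+D$. So one summand is at least $\ell$
and the other is less than $D$.

Hence some adjacent vertices $h,h'$ have integers $n,n'$ with $|n|\le R/2$ and
$|N-n'|\le R/2$. Lemma \ref{record} gives $\phi(n'-n)\ge\ell$. But
\[2\phi(n'-n)\le f_g(n)+f_g(n')+f_h(n)+1+f_{h'}(n')\le2\ell-1.\qedhere\]
\end{proof}

\begin{eg}
For $p>q\ge1$ the snowflake group
\[\langle a,b,s,t\mid ab=ba,\ s^{-1}a^qs=a^pb,\ t^{-1}a^qt=a^pb^{-1}\rangle\]
of \cite{BB2} is not almost convex for any finite generating set, since a norm
as above would have $2p\|a\|\le2q\|a\|$. Miller and Shapiro \cite{MS} proved the
same for the solvable Baumslag--Solitar groups $BS(1,n)$, $n\geq2$. Long
geodesic loops in particular Cayley graphs of snowflake groups were found in
\cite{CHW}.
\end{eg}

\end{document}
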